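\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{A short proof of super-polynomial Reed--Solomon lists\\
just past the Johnson radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alrabiah, Guruswami and Goyal's recent theorem states that, for every prime
power $q$, full-length Reed--Solomon codes of length $n=q^{4t}$ and rate
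$q^{-2}$ or $(1-q^{-1})^2$ have lists of size $n^{\Omega_q(\log n)}$ at a
relative radius within $O_q(n^{-1/4})$ of the Johnson radius. We give a short,
self-contained proof. The codewords are written down directly from arbitrary
subspaces of the subfield $\F_{q^t}$, and the analysis consists of one
polynomial division and one count of solutions. A single argument covers both
rates and every characteristic, and it improves the error term to
$O_q(n^{-7/16})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In list decoding~\cite{Eli57,Woz58}, one is given a code $C\subseteq\Sigma^n$
and a received word $y\in\Sigma^n$, and must report every codeword that differs
from $y$ in at most $\rho n$ positions. An efficient decoder can exist only if
this list is short, so a basic question is how large $\rho$ may be before the
list becomes super-polynomial in $n$. The Johnson bound~\cite{Joh62} gives a
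guarantee in terms of the relative distance $\delta$ of the code: lists have
polynomial size at every radius below the \emph{Johnson radius}
$1-\sqrt{1-\delta}$.

The codewords of a Reed--Solomon code~\cite{RS60} of length $n$ and rate $R$
are the value tables, on $n$ fixed field elements, of the polynomials of degree
less than $Rn$. The code is \emph{full-length} if these elements make up the
whole field. Its Johnson radius is $1-\sqrt R$ up to $O(1/n)$, and the
Guruswami--Sudan algorithm~\cite{GS99} decodes that far. Many Reed--Solomon
codes do much better. Lists stay polynomial at every fixed radius below the
capacity $1-R$ when the evaluation points are generic~\cite{BGM23}, and also
when the field is prime~\cite{BCPZZ26,HKS26}.

In the other direction, Justesen and H{\o}holdt~\cite{JH01} found polynomially
large lists near the Johnson radius, and Guruswami and Rudra~\cite{GR06} showed
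that the analogous radius for list recovery cannot be improved. Ben-Sasson,
Kopparty and Radhakrishnan~\cite{BKR10} obtained super-polynomial lists from
subspace polynomials, at rates that tend to zero.

\paragraph{Super-polynomial lists at constant rate.}
Alrabiah, Goyal and Guruswami recently proved that, at infinitely many constant
rates, the Johnson radius is the true threshold for some Reed--Solomon codes.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Lists just past the Johnson radius {\cite[Theorem~1.1]{AGG26}}]
\label{thm:main}
Fix a prime power $q$ and a rate $R\in\{q^{-2},(1-q^{-1})^2\}$. For each
integer $t\ge1$, put $n=q^{4t}$ and consider the explicit word
$y=(\alpha^{\sqrt R\,n})_{\alpha\in\F_n}$. In the full-length Reed--Solomon
code of rate $R$ over $\F_n$, there are $n^{\Omega_q(\log n)}$ codewords whose
relative distance from $y$ is $1-\sqrt R+O_q(n^{-1/4})$.
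\end{theorem}

The two rates are the cases $j=1$ and $j=q-1$ of the following statement, which
is what we prove.

\begin{theorem}[One construction for $q-1$ rates]
\label{thm:general}
Let $q$ be a prime power, let $t\ge1$, $1\le j\le q-1$ and $0\le s\le t$ be
integers, and put
\[
n\coloneqq q^{4t},\qquad R_j\coloneqq\frac{j-1}{q}+\frac1{q^2},\qquad
y\coloneqq(\alpha^{jn/q})_{\alpha\in\F_n}.
\]
The full-length Reed--Solomon code of rate $R_j$ over $\F_n$ has at least
$q^{s(t-2s)}$ codewords whose relative distance from $y$ lies between $1-j/q$
and $1-j/q+q^{s-2t}$.
\end{theorem}

Choosing $s=\lceil t/4\rceil$ gives Theorem~\ref{thm:main} with the smaller
error term $O_q(n^{-7/16})$. The constant hidden in $\Omega_q(\log n)$ is
smaller than in the original proof: we obtain about $q^{t^2/8}$ codewords,
where~\cite{AGG26} obtains about $q^{t^2}$.

\paragraph{Comparison with the original proof.}
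We keep the outline of~\cite{AGG26}. The received words, the idea of composing
a trace-of-norm form with linearized polynomials, the statement of the key
identity, and the removal of root multiplicities all come from that paper. So
do two counting devices, namely equidistribution on the cosets of a subspace on
which the form vanishes, and the bound on how many subspaces can yield the same
form. Three changes shorten the argument.
\begin{enumerate}[itemsep=2pt]
\item \emph{The linear maps are explicit.} The original proof enumerates the
subspaces on which the form vanishes, and then solves a linear system for each
one to find a polynomial with a prescribed image. After twisting the form by a
scalar, we can simply use the subspace polynomial of \emph{any} subspace of
$\F_{q^t}$.
\item \emph{No polarization polynomial is needed.} The original proof develops
this polynomial, computes it, and shows that it splits and that the form
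vanishes on its kernel. We get the key identity from division by $X^{n/q}$, and
the required divisibility from the size of the level sets.
\item \emph{The rates are treated together.} One degree estimate and one
distinctness argument replace the separate low-rate and high-rate analyses.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:proof} contains
the complete proof and does not depend on Section~\ref{sec:overview}.

\paragraph{Related work.}
Zhu~\cite{Zhu26} and Dao, Kominers, Thaler and Zheng~\cite{DKTZ26}
independently obtained super-polynomial lists near the Johnson radius at rate
$q^{-2}$ in characteristic two. (For the latter paper we rely on the account
in~\cite{AGG26}.) Zhu converts minimum-weight words of binary BCH codes into
Reed--Solomon lists, and counts those words using Schmidt's enumeration of
quadratic forms~\cite{Sch20}. His conversion starts, as our
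Lemma~\ref{lem:error} does, from the fact that a polynomial with as many roots
in $\F_n$ as its degree divides $X^n-X$. Our tight polynomials likewise give
minimum-weight BCH words, whose existence for every $q$ was shown by
Li~\cite{Li17} using association schemes. Subspace polynomials were used to
transfer such words by Kasami and Lin~\cite{KL72}, and factorizations of
linearized polynomials are used to construct extremal Artin--Schreier curves
in~\cite{ITT26a,ITT26b}. Finally, the key identity is a case of the identity
satisfied by minimal value set polynomials~\cite{Mil64,BC13}, and our
derivation uses the standard reduction of $X^ng+h$ to $Xg+h$ from R\'edei's
theory of lacunary polynomials~\cite{Red73}. None of these results is used as a
black box.

\section{Proof overview}
\label{sec:overview}

A message $f$ agrees with the received word $X^{jn/q}$ at the roots of its
\emph{error polynomial} $E=X^{jn/q}-f$. We therefore want many polynomials $E$
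such that
\begin{enumerate}[itemsep=2pt]
\item $E$ has nearly $jn/q$ distinct roots in $\F_n$, and
\item $E-X^{jn/q}$ has degree less than $R_jn$.
\end{enumerate}
In this overview we take $j=1$.

\subsection{From a count of solutions to an error polynomial}

Suppose that $Q$ maps $\F_n$ into $\F_q$ and has degree $d$ slightly above
$n/q$. Write $Q=X^{n/q}M+G$ with $\deg G<n/q$. The quotient
\[
Q/M=X^{n/q}+G/M
\]
has the right leading term, and we should expect it to have about $n/q$ zeros.
The difficulty is to make it a polynomial. Raising $Q$ to the $q$th power shows
that $Q^q-Q=(X^n-X)M^q$. If $Q$ takes each nonzero value $d$ times, which is
the most its degree allows, then the factors $Q-c$ with $c\ne0$ all cancel
against $X^n-X$. This forces $M^q$ to divide $Q$. We call such a $Q$
\emph{tight}.

\subsection{From one tight polynomial to many}

The trace of the norm from $\F_n$ to $\F_{\sqrt n}$ is a tight polynomial $H$.
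Its degree exceeds $n/q$ by $\sqrt n/q$, and the number of solutions of $H=c$
exceeds $n/q$ by the same amount for each $c\neq0$. Now compose $H$ with the
subspace polynomial $P_W$ of a small subspace $W$. After reduction modulo
$X^n-X$, the excess degree has grown by a factor of at most $\abs W$. Since
$P_W$ is $\abs W$-to-one, the excess of solutions grows by exactly $\abs W$,
provided that $H$ is equidistributed outside the image of $P_W$. In that case
the composition is tight again.

One choice guarantees this for many $W$ at once. We twist $H$ so that it is
equidistributed on every nonzero fiber of the trace $T\colon\F_n\to\F_{q^t}$.
If $W\subseteq\F_{q^t}$, then $P_W$ commutes with $T$, and as a result its
image is a union of fibers of $T$ that includes the zero fiber. Thus every
subspace of $\F_{q^t}$ yields a codeword. Few subspaces yield the same one,
because $W$ lies among the at most $\abs W^2$ repeated roots of its error
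polynomial.

For example, let $q=2$ and $n=16$, so that $H=X^{10}+X^5$. The subspace
$W=\{0\}$ gives $M=X^2$ and $E=X^8+X^3$. The subspace $W=\F_2$ gives
$Q=X^{12}+X^9+X^6+X^3$, $M=X^4+X$ and $E=X^8+X^2$.

\section{Super-polynomial lists from subspaces of a subfield}
\label{sec:proof}

Fix a prime power $q$ and an integer $t\ge1$, and put $r\coloneqq q^t$ and
$n\coloneqq r^4$, so that $\F_q\subseteq\F_r\subset\F_{r^2}\subset\F_n$.
Polynomials have coefficients in $\F_n$, roots are taken in $\F_n$, and
subspaces are over $\F_q$. We write $\Tr_{a/b}$ for the trace from $\F_a$ to
$\F_b$. We use only the following textbook facts~\cite[Chapters~2 and~3]{LN97}.
\begin{itemize}[itemsep=2pt]
\item The trace $\Tr_{a/b}$ is $\F_b$-linear and surjective, and traces compose
along towers of fields.
\item The norm $x\mapsto x^{r^2+1}$ maps $\F_n^\times$ onto $\F_{r^2}^\times$,
taking each value $r^2+1$ times.
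\item For a subspace $W$ of dimension $e$, the \textbf{subspace polynomial}
$P_W\coloneqq\prod_{w\in W}(X-w)$ is a linear combination of
$X,X^q,\dots,X^{q^e}$. It is thus an $\F_q$-linear map with kernel $W$.
\end{itemize}

\begin{definition}[Tight polynomials]
\label{def:tight}
A polynomial $Q$ of degree $d$ is \textbf{tight} if $n/q<d\le n/q+n/q^2$,
$Q(\F_n)\subseteq\F_q$, and $Q$ takes each value in $\F_q^\times$ at exactly
$d$ points of $\F_n$. The \textbf{head} of $Q$ is the quotient $M$ in the
division
\[
Q=X^{n/q}M+G,\qquad\deg G<n/q.
\]
\end{definition}

We begin with the identity that relates $Q$ to its head.

\begin{lemma}[Key identity]
\label{lem:key}
If $Q=X^{n/q}M+G$ is tight of degree $d$ with head $M$, then $\deg G\le d/q$
and
\begin{equation}
\label{eq:key}
Q^q-Q=(X^n-X)M^q.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q^q=X^nM^q+G^q$. Hence
$Q(\alpha)=Q(\alpha)^q=\alpha M(\alpha)^q+G(\alpha)^q$ for all $\alpha\in\F_n$.
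Since $\deg(XM^q)\le n/q+1\le d<n$ and $\deg(G^q)<n$, it follows that
$Q=XM^q+G^q$ as polynomials. This gives $\deg(G^q)\le d$, and subtracting it
from the expression for $Q^q$ gives~\eqref{eq:key}.
\end{proof}

Next, we turn a tight polynomial into an error polynomial at each of the rates
$R_j$.

\begin{lemma}[Error polynomials]
\label{lem:error}
Let $Q$ be tight of degree $d$ with head $M$. Let $J\subset\F_q$ be a set of
size $j<q$ that contains $0$. Then
\[
E\coloneqq M^{-j}\prod_{c\in J}(Q-c)
\]
is a polynomial with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $E$ has exactly $n-(q-j)d$ distinct roots.
\item $\deg(E-X^{jn/q})<R_jn$.
\item Every common root of $Q$ and $M$ is a repeated root of $E$, and every
repeated root of $E$ is a root of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\F_q\setminus J$, the polynomial $Q-c$ has degree $d$ and has $d$
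distinct roots, and these root sets are disjoint. Therefore
\[
A\coloneqq\frac{X^n-X}{\prod_{c\in\F_q\setminus J}(Q-c)}
\]
is a polynomial. Its roots are simple, and they are the $n-(q-j)d$ points
$\alpha$ with $Q(\alpha)\in J$. Since $Q^q-Q=\prod_{c\in\F_q}(Q-c)$, the key
identity~\eqref{eq:key} gives
\[
E=AM^{q-j}.
\]
So $E$ is a polynomial, and (c) holds because $j<q$ and $0\in J$. Part (a)
holds because $A$ divides $E$, and $E$ divides $\prod_{c\in J}(Q-c)$.

For (b), write $Q=X^{n/q}M+G$ and expand the right-hand side of
\[
M^j\bigl(E-X^{jn/q}\bigr)
=\prod_{c\in J}\bigl(X^{n/q}M+(G-c)\bigr)-\bigl(X^{n/q}M\bigr)^j.
\]
Each remaining term has a factor $G-c$, of degree at most $d/q$ by
Lemma~\ref{lem:key}, and $j-1$ other factors of degree at most $d$. As
$d=n/q+\deg M$ and $\deg M\ge1$, we obtain
\[
\deg(E-X^{jn/q})\le(j-1)d+\frac dq-j\deg M
=R_jn-\Bigl(1-\frac1q\Bigr)\deg M<R_jn.\qedhere
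\]
\end{proof}

It remains to supply tight polynomials. The trace $\Tr_{r^2/r}$ has a nonzero
kernel, so we may fix $\theta\in\F_{r^2}^\times$ with $\theta+\theta^r=0$.
Define $H\colon\F_n\to\F_q$ by
\[
H(x)\coloneqq\Tr_{r^2/q}\bigl(\theta^{-1}x^{r^2+1}\bigr).
\]
For a subspace $W\subseteq\F_r$, let $Q_W$ be the polynomial of degree less
than $n$ such that $Q_W(x)=H(P_W(x))$ for all $x\in\F_n$.

\begin{lemma}[A family of tight polynomials]
\label{lem:family}
For every subspace $W\subseteq\F_r$ of dimension $e$, the polynomial $Q_W$ is
tight of degree $d\coloneqq n/q+q^{2t-1+e}$. Its head has at most $q^{2e}$
distinct roots, and both $Q_W$ and its head vanish on $W$.
\end{lemma}

\begin{proof}
We first count solutions, and then bound the degree.

\begin{claim}[Level sets]
\label{claim:count}
For each $c\in\F_q^\times$, the equation $Q_W(x)=c$ has exactly $d$ solutions
in $\F_n$.
\end{claim}

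\begin{claimproof}
Let $T(x)\coloneqq\Tr_{n/r}(x)=x+x^r+x^{r^2}+x^{r^3}$ and
$I\coloneqq P_W(\F_n)$. The coefficients of $P_W$ lie in $\F_r$, so $P_W$
commutes with $T$, and hence $I\subseteq T^{-1}(P_W(\F_r))$. Both of these
spaces have $n/\abs W$ elements, because $\abs{P_W(\F_r)}=r/\abs W$ and $T$ is
onto $\F_r$. So they are equal, and $I\supseteq\ker T$. The choice of $\theta$
also gives $\ker T\supseteq\theta\F_r$. Consequently, $\F_n\setminus I$ is a
union of cosets $x+\theta\F_r$, each with $T(x)\ne0$.

For $x\in\F_n$ and $u\in\F_r$, we have
\[
\theta^{-1}(x+\theta u)^{r^2+1}
=\theta^{-1}x^{r^2+1}+u\,(x+x^{r^2})+\theta u^2.
\]
The trace $\Tr_{r^2/r}$ sends the last two terms to $uT(x)$ and $0$, so
\[
H(x+\theta u)=H(x)+\Tr_{r/q}\bigl(uT(x)\bigr).
\]
When $T(x)\ne0$, the right-hand side takes all values in $\F_q$ equally often
as $u$ ranges over $\F_r$. Thus $H=c$ has exactly $(n-n/\abs W)/q$ solutions
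outside $I$.

In all of $\F_n$, the equation $H=c$ has $(r^2/q)(r^2+1)=(n+r^2)/q$ solutions,
since $c$ has $r^2/q$ preimages under the trace, all nonzero, and each gives
$r^2+1$ values of $x$. Every point of $I$ has $\abs W$ preimages under $P_W$,
so the number of solutions of $Q_W=c$ is
\[
\abs W\left(\frac{n+r^2}{q}-\frac{n-n/\abs W}{q}\right)
=\frac nq+\frac{\abs W r^2}{q}=d.\qedhere
\]
\end{claimproof}

Let $M$ be the quotient in the division of $Q_W$ by $X^{n/q}$.

\begin{claim}[Shape of the head]
\label{claim:shape}
$M$ is a linear combination of the monomials $X^{q^a}$ with
$2t-1-e\le a\le2t-1+e$.
\end{claim}

\begin{claimproof}
The polynomial $P_W^{r^2+1}$ is a combination of monomials $X^{q^a+q^b}$ with
$0\le a\le e$ and $2t\le b\le2t+e$. Modulo $X^n-X$, each Frobenius power in the
trace shifts $a$ and $b$ by the same amount modulo $4t$. The interval
$[2t-e,2t+e]$ contains $b-a$, is symmetric under negation modulo $4t$, and
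excludes $0$ because $e\le t$. Hence $Q_W$ is a combination of the monomials
\[
X^{q^a+q^b}\quad\text{with}\quad0\le a<b<4t
\quad\text{and}\quad2t-e\le b-a\le2t+e.
\]
Such a monomial has degree at least $n/q$ only if $b=4t-1$, and then it equals
$X^{n/q}X^{q^a}$ with $a$ in the stated range.
\end{claimproof}

Claim~\ref{claim:shape} gives $\deg Q_W\le d$. Since $Q_W(0)=0$, the polynomial
$Q_W-1$ is nonzero, and so Claim~\ref{claim:count} gives $\deg Q_W\ge d$. Also
$q^{2t-1+e}\le q^{3t-1}\le n/q^2$. Thus $Q_W$ is tight of degree $d$, with
head $M$.

By Claim~\ref{claim:shape}, $M$ is a nonzero polynomial of degree at most
$q^{2e}$ in $X^{q^{2t-1-e}}$. The Frobenius map is injective, so $M$ has at
most $q^{2e}$ distinct roots. Finally, let $w\in W$. The polynomials $Q_W(X+w)$
and $Q_W(X)$ have degree less than $n$ and agree on $\F_n$, so they are equal.
By~\eqref{eq:key}, $M^q$ is then also invariant under $X\mapsto X+w$. As $Q_W$
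and $M$ vanish at $0$, they vanish at $w$.
\end{proof}

\subsection{The construction at rate \texorpdfstring{$R_j$}{Rj}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a set $J\subset\F_q$ of size $j$ that contains $0$. For a subspace
$W\subseteq\F_r$ of dimension $e\le s$, let $E_W$ be the error polynomial that
Lemma~\ref{lem:error} assigns to $Q_W$, and put $f_W\coloneqq X^{jn/q}-E_W$. By
part (b) of that lemma, $f_W$ is a message of the code of rate $R_j$. By part
(a) and Lemma~\ref{lem:family}, the relative distance of its codeword from $y$
is
\begin{equation}
\label{eq:distance}
\frac{(q-j)\deg Q_W}{n}=\Bigl(1-\frac jq\Bigr)\bigl(1+q^{e-2t}\bigr),
\end{equation}
which lies in the required range.

To count these codewords, assign to each tuple $(w_1,\dots,w_s)\in\F_r^{\,s}$
the polynomial $E_W$ of its span $W$. By part (c) and Lemma~\ref{lem:family},
every $w_i$ is a repeated root of $E_W$, and $E_W$ has at most $q^{2s}$
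repeated roots. So at most $q^{2s^2}$ of the $q^{st}$ tuples are assigned the
same polynomial. This gives at least $q^{s(t-2s)}$ distinct messages $f_W$, and
distinct messages have distinct codewords.
\end{proof}

\subsection{The two rates at the Johnson radius}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=1$ if $R=q^{-2}$, and $j=q-1$ if $R=(1-q^{-1})^2$. In both cases
$R_j=R$ and $j/q=\sqrt R$. Apply Theorem~\ref{thm:general} with
$s=\lceil t/4\rceil\le t$. The relative distances exceed $1-\sqrt R$ by at most
\[
q^{s-2t}\le\min\bigl\{n^{-1/4},\,q\,n^{-7/16}\bigr\}.
\]
Since $s(t-2s)=t^2/8-2(s-t/4)^2$, the number of codewords is at least
\[
q^{t^2/8-2}=q^{-2}\,n^{(\log_qn)/128}.
\]
For small $t$, note that there are always at least two, because subspaces of
dimensions $0$ and $1$ give different distances in~\eqref{eq:distance}. The
list therefore has size $n^{\Omega_q(\log n)}$ for all $t\ge1$.
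\end{proof}

\subsection*{AI methodology}

This paper was written by an AI system, Claude, starting from~\cite{AGG26}. The
proofs have not been refereed or formally verified.

\end{document}
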